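\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ahat}{\widehat{A}}
\newcommand{\nubar}{\bar\nu}
\newcommand{\pont}{\mathfrak{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\lcm}{lcm}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\title[Deformation classes of $G_2$-structures]{Deformation classes of $G_2$-structures\\ on simply connected $7$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

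\begin{document}

\begin{abstract}
The invariants $(\nu,\xi)$ of Crowley and Nordstr\"om classify $G_2$-structures on $2$-connected $7$-manifolds up to homotopy and diffeomorphism. We refine $\xi$ to an invariant $\Xi$, and prove that $(\nu,\Xi)$ is complete on every closed simply connected spin $7$-manifold. When $H_2$ is torsion-free this gives an algebraic formula for the number of classes. The pair $(\nu,\xi)$ is not complete in this generality, even on manifolds with holonomy $G_2$. On $K3\times S^3$ it takes $72$ values, while there are exactly $432$ classes.

For arbitrary fundamental groups we prove a sharp upper bound for the number of classes, and show that no algorithm can compute that number.
\end{abstract}

\maketitle

\section{Introduction}

This paper classifies $G_2$-structures on closed simply connected $7$-manifolds up to deformation, that is, up to homotopies and diffeomorphisms. Throughout, $M$ is a closed connected spin $7$-manifold, and $G_2$-structures and diffeomorphisms are compatible with the spin structure. We write $N(M)$ for the number of deformation classes, $p_M=\frac{p_1}{2}(M)$, and $d_\pi$ for the greatest divisor of $p_M$ modulo torsion, which is even.

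Crowley and Nordstr\"om \cite{CN} introduced two deformation invariants, $\nu\in\Z_{48}$ and $\xi$. They showed that $N(M)=\infty$ if $p_M$ is torsion. Otherwise $(\nu,\xi)$ separates
\[ N_0(M):=24\Num\Big(\frac{2^rd_o}{224}\Big) \]
classes, and $N_0(M)$ divides $N(M)$ if the latter is finite. Here $\Num$ is the numerator, $d_o$ is the largest $s$ such that $k^2s$ divides $kp_M$ for some $k>0$, and $r\in\{0,1,2\}$ equals $1$ unless $H^4(M)$ has $2$-torsion. If $H^4(M)$ is torsion-free, then $d_o=d_\pi$ and $(\nu,\xi)$ takes exactly $N_0(M)$ values. Their classification theorem \cite[Theorems 1.12, 1.17 and 6.9]{CN}, which rests on \cite{CN2}, says that $(\nu,\xi)$ is complete and $N(M)=N_0(M)$ when $M$ is $2$-connected.

Both invariants have since been used to disconnect moduli spaces of holonomy $G_2$ metrics \cite{CGN,Wallis}. As far as we know, the classification has not been extended beyond the $2$-connected case, apart from the case of torsion $p_M$ and the connected sums treated in \cite{CN}.

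\subsection{The $\Xi$-invariant}\label{ss:Xi}

Given a finitely generated abelian group $H$ and $m\geq0$, put
\[ Y=K(H,2)\times K(\Z^m,4),\qquad B=BSpin\times Y,\qquad V=H^2(B)=\Hom(H,\Z). \]
Then $H_3(B)=0$, and
\[ L:=H^4(B)=\Z p\oplus\Sym^2V\oplus\Z y_1\oplus\dots\oplus\Z y_m . \]
A spin manifold with a map to $Y$ also maps to $B$, using its tangent bundle.

A \emph{marking} of a simply connected $M$ is a homotopy class $h\colon M\to Y$ such that $H_2(M)\to H$ is an isomorphism and $L\to H^4(M)$ is onto. It amounts to an identification $H_2(M)\cong H$ and a choice of sufficiently many classes in $H^4(M)$. Its \emph{type} is the family of kernels of $H^4(B;C)\to H^4(M;C)$ for all abelian groups $C$. We denote the kernel for $C=\Z$ by $K\subseteq L$.

Suppose for the moment that $H$ is torsion-free. Then the kernel for $C$ is the image of $K\otimes C$, so $K$ determines the type. In this case markings are the polarizations of Kreck \cite{Kreck18}, and $\Omega_7^{Spin}(Y)=0$ by \cite[Theorem 6]{Kreck18}. So $h$ extends over a spin coboundary $W$. Elements of $K$ lift to $H^4(W,M)$, and their products define a symmetric bilinear form
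\[ s_W\colon K\times K\to\Z . \]
Numbers of this kind underlie the invariants of smooth structures in \cite{KS,Hepworth,Kreck18,Wang}. The next definition describes how they depend on $W$.

\begin{defn}
A symmetric bilinear form $\beta\colon L\times L\to\Z$ is \emph{admissible} if
\begin{enumerate}
\item $\beta(\ell,\ell)\equiv\beta(p,\ell)\bmod 2$ for all $\ell\in L$;
\item $\beta(x_1x_2,x_3x_4)$ is symmetric in $x_1,\dots,x_4\in V$;
\item $\beta(x^2,x^2)\equiv\beta(p,x^2)\bmod 24$ for all $x\in V$.
\end{enumerate}
\end{defn}

After taking connected sums with closed manifolds, $W$ carries a $Spin(7)$-structure inducing any given $G_2$-structure $\varphi$ on $M$ \cite[proof of Lemma 3.4]{CN}.

\begin{defn}\label{def:Xi}
For such a $W$, let $\Xi(\varphi,h)$ be the class of the pair
\[ \big(14\chi(W)-45\sigma(W),\ s_W\big) \]
modulo the pairs $\big({-3\beta(p,p)},\ \beta|_K\big)$ with $\beta$ admissible.
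\end{defn}

If $p-d_\pi y_1$ is torsion on $M$, then $\xi(\varphi)(y_1)$ is the residue of $\frac12\big(14\chi(W)-45\sigma(W)+3s_W(p-d_\pi y_1,p-d_\pi y_1)\big)$. Thus $\xi$ retains one value of $s_W$, and $\Xi$ retains the whole form.

When $H$ has torsion, a marked manifold need not bound. In \S\ref{ss:relative} we define a difference $\Xi(\varphi_0,h_0;\varphi_1,h_1)$ for any two marked manifolds with $G_2$-structures that have the same type and bordism class. It involves a Pontryagin square in place of $s_W$. Our main result has no hypothesis on the homology.

\begin{thm}\label{thm:class}
For $i=0,1$, let $M_i$ be simply connected, with $G_2$-structure $\varphi_i$ and marking $h_i\colon M_i\to Y$. There is a diffeomorphism $f\colon M_0\to M_1$ with $f^*h_1=h_0$ and $f^*\varphi_1$ homotopic to $\varphi_0$ if and only if the markings have the same type and the same class in $\Omega^{Spin}_7(Y)$, and
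\[ \nu(\varphi_0)=\nu(\varphi_1),\qquad \Xi(\varphi_0,h_0;\varphi_1,h_1)=0 . \]
If $H$ is torsion-free, these conditions hold if and only if the kernels $K$ agree, $\nu(\varphi_0)=\nu(\varphi_1)$ and $\Xi(\varphi_0,h_0)=\Xi(\varphi_1,h_1)$.
\end{thm}

In particular, two $G_2$-structures on a simply connected $M$ are deformation-equivalent exactly when their invariants $(\nu,\Xi)$ agree after a change of marking.

\subsection{Counting deformation classes}

For a diffeomorphism $f$ of $M$, let $p^2(f)$ be the number $p_{T_f}^2$ of its mapping torus. These numbers form a subgroup $P(M)\subseteq224\Z$, and by \cite[Proposition 6.3]{CN}
\begin{equation}\label{eq:NP}
N(M)=24\,[\,224\Z:P(M)\,].
\end{equation}
For torsion-free $H$, call an endomorphism $\Phi$ of $L$ a \emph{symmetry} if it fixes $p$, acts on $\Sym^2V$ through an automorphism of $V$, maps $K$ into $K$, and induces an automorphism of $L/K$. The following formula expresses $N(M)$ in terms of the algebraic data of a single coboundary. Proposition \ref{prop:count} is its counterpart for general $H$.

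\begin{thm}\label{thm:count}
Let $M$ be simply connected with $H_2(M)$ torsion-free. Choose a marking, and let $s=s_W$ for any spin coboundary $W$ over $Y$. Then
\[ P(M)=224\Z\cap\{\beta(p,p):\ \beta\text{ admissible},\ \beta|_K=\Phi^*s-s\text{ for some symmetry }\Phi\}. \]
\end{thm}

For an arbitrary fundamental group, let $d_*\geq0$ generate the group of values of $p_M$ on the kernel of $H_4(M)\to H_4(\pi_1M)$. If $M$ is simply connected, then $d_*=d_\pi$.

\begin{thm}\label{thm:bound}
If $d_*\neq0$, then $N(M)$ divides $24\Num\big(\frac{3d_*}{14}\big)$. For every even $d_*>0$, equality holds for some simply connected $M$.
\end{thm}

So if $H_4(\pi_1M;\Q)=0$, then $N(M)$ is finite if and only if $p_M$ has infinite order. The diffeomorphisms needed for Theorem \ref{thm:bound} come from normal invariants. This is how bundles with non-zero $\ahat$-genus and simply connected fibre are produced by Krannich, Kupers and Randal-Williams \cite{KKRW} and by Frenck \cite{Frenck}. What is added here is the optimal constant and the general fundamental group.

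\subsection{What $\nu$ and $\xi$ miss}

Theorem \ref{thm:count} lets us measure the failure of $(\nu,\xi)$ to be complete.

\begin{thm}\label{thm:ex}\hfill
\begin{enumerate}
\item If $M$ is simply connected, $H^4(M)$ is torsion-free and $p_M\ne0$, then $N(M)/N_0(M)$ is a divisor of $24$. Every divisor of $24$ occurs.
\item If torsion in $H^4(M)$ is allowed, then $N(M)/N_0(M)$ is unbounded among simply connected $M$.
\item $N(K3\times S^3)=432$, while $N_0(K3\times S^3)=72$.
\item There is a simply connected twisted connected sum $M$, with holonomy $G_2$ and $b_2=1$, such that $N(M)=72$ and $N_0(M)=24$.
\end{enumerate}
\end{thm}

Corollary \ref{cor:complete} gives a condition on cup products under which $(\nu,\xi)$ does remain complete.

For $2$-connected $M$ with torsion-free cohomology, $N(M)$ depends only on $d_\pi$. One might hope for a formula of that kind on all simply connected manifolds, or at least for an effective count on all spin $7$-manifolds. Neither exists.

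\begin{thm}\label{thm:limits}\hfill
\begin{enumerate}
\item There are simply connected $M_0$ and $M_1$ with torsion-free cohomology, and an isomorphism of their cohomology rings preserving $p$, such that $N(M_0)=72$ and $N(M_1)=24$.
\item There is an effectively constructed family of closed connected spin $7$-manifolds, each with $N=24$ or $N=120$, such that no algorithm decides which value occurs. In particular, it is undecidable whether $\nu$ is a complete invariant.
\end{enumerate}
\end{thm}

\subsection{Further problems}

When $H_2(M)$ has torsion, $\Xi$ takes values in a quotient by the image of $\Omega_8^{Spin}(Y)$, and we have not computed that image. For finite non-trivial fundamental groups we obtain only the bound of Theorem \ref{thm:bound}. We also do not know two holonomy $G_2$ metrics that are distinguished by $\Xi$ but not by $(\nu,\xi)$.

\subsection*{Organisation}
Section \ref{sec:prelim} recalls what we need from \cite{CN} and identifies the admissible forms with the characteristic numbers of closed manifolds. Section \ref{sec:Xi} proves Theorem \ref{thm:class}. Section \ref{sec:action} proves the counting formula and the upper bound. Section \ref{sec:ex} contains the examples, which show that the bound is sharp and prove Theorems \ref{thm:ex} and \ref{thm:limits}.

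\section{Preliminaries}\label{sec:prelim}

\subsection{Bordisms and mapping tori}\label{ss:facts}

Two $G_2$-structures on $M$ have a difference $D(\varphi,\varphi')\in\Z$. It vanishes exactly when they are homotopic, and takes every value as $\varphi'$ varies. Moreover
\begin{equation}\label{eq:D}
28D(\varphi,f^*\varphi)=3p^2(f)
\end{equation}
for any diffeomorphism $f$ \cite[Lemma 1.4 and Proposition 6.3]{CN}.

For a spin bordism $W$ from $(M_0,\varphi_0)$ to $(M_1,\varphi_1)$, let $\nubar(W)=\chi(W)-3\sigma(W)-2n_+$. Here $n_+$ is the Euler number of the positive spinor bundle relative to the spinors given on the boundary, so $n_+=0$ for a $Spin(7)$-bordism. By \cite[\S3.2]{CN}, $\nubar$ is additive under gluing, changes sign with the orientation, and is congruent to $\nu(\varphi_1)-\nu(\varphi_0)$ mod $48$. It equals $2D(\varphi_0,\varphi_1)$ on a cylinder, and $-48\ahat(X)$ on a closed manifold $X$. Put
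\[ e(W):=14\nubar(W)-3\sigma(W). \]
For a $Spin(7)$-coboundary this is the first entry in Definition \ref{def:Xi}. Since $p_X^2-\sigma(X)=224\ahat(X)$,
\begin{equation}\label{eq:eclosed}
e(X)=-3p_X^2\qquad\text{for closed }X.
\end{equation}

We use three further facts about mapping tori.
\begin{itemize}
\item[(T1)] If $a\in H^4(T_f)$ restricts to a multiple of $n$ on $M$, then $n$ divides $a^2$ \cite[Lemma 6.6]{CN}. In particular $a^2=0$ if the restriction is torsion.
\item[(T2)] If $M'$ is simply connected, then $P(M')\subseteq P(M\sharp M')$. Indeed, a diffeomorphism $f$ of $M'$ can be isotoped to fix a disc and then extended by the identity. The new mapping torus is bordant to $T_f\sqcup(M\times S^1)$.
\item[(T3)] For even $d$, let $S_d$ be the $S^3$-bundle over $S^4$ with Euler class $0$ and $p$ equal to $d$ times a generator. Then $P(S_d)=\lcm(224,2d)\Z$ \cite[Theorem 6.4]{CN}.
\end{itemize}

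Finally, on a closed spin $8$-manifold $X$, the Dirac operator twisted by a line bundle with first Chern class $x$ has index $\ahat(X)+(x^4-p_Xx^2)/24$. Hence
\begin{equation}\label{eq:index}
x^4\equiv p_Xx^2\mod 24 .
\end{equation}

\subsection{Admissible forms}

In this subsection $H$ is torsion-free. A closed spin $8$-manifold $X$ over $Y$ defines a form $\beta_X(\ell,\ell')=\langle\ell\ell',[X]\rangle$ on $L$. For related calculations see \cite{KS,Hepworth,Kreck18}.

\begin{prop}\label{prop:adm}
The forms $\beta_X$ are exactly the admissible forms.
\end{prop}

\begin{proof}
The class $p_X$ reduces mod $2$ to the Wu class $v_4$. Together with \eqref{eq:index}, this shows that $\beta_X$ is admissible.

Conversely, let $\beta$ be admissible, and suppose first that $m=0$. Then $t(x)=\beta(x^2,x^2-p)/24$ is an integer-valued polynomial on $V$, with terms of degrees $2$ and $4$ only. It determines all of $\beta$ except $\beta(p,p)$. That number can be adjusted freely by adding copies of $\pm\mathbb{H}P^2$ with the constant map to $Y$. So it suffices to realise $t$.

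Given a linear form $\lambda\colon V\to\Z$, send $x\in V$ to $\lambda(x)$ times the hyperplane class of $\C P^1$, of $\C P^3$, or of the quadric in $\C P^5$. These manifolds are spin, and the twisted indices are respectively
\[ \lambda,\qquad a(\lambda)=\frac{\lambda^3-\lambda}{6},\qquad b(\lambda)=\frac{\lambda^4-\lambda^2}{12}. \]
Thus the polynomials $\lambda_1\lambda_2\lambda_3\lambda_4$, $a(\lambda_1)\lambda_2$ and $b(\lambda)$ are realised. We show that $t$ is an integer combination of these.

Choose coordinates $u_i$ on $V$. Then $t$ is an integer combination of products of binomial coefficients $\binom{u_i}{k}$, so its quartic part is $\sum q_\alpha u^\alpha/\alpha!$ with $q_\alpha\in\Z$. Since
\[ \binom uk=\frac{u^k}{k!}-\frac{k-1}{2}\,\frac{u^{k-1}}{(k-1)!}+\cdots, \]
the vanishing of the cubic part forces $\sum_i\gamma_iq_{\gamma+e_i}$ to be even for each multi-index $\gamma$ of degree $3$. So the quartic part is an integer combination of the following polynomials, in which the indices are distinct:
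\[ u_iu_ju_ku_l,\quad u_i^2u_ju_k,\quad \tfrac12(u_i+u_j)u_iu_ju_k,\quad \tfrac12u_i^2u_j^2,\quad \tfrac16u_i^3u_j,\quad \tfrac1{12}u_i^4 . \]
The first two are realised. Modulo later members of the list, the other four are the quartic parts of $a(u_i+u_j)u_k$, $b(u_i+u_j)$, $a(u_i)u_j$ and $b(u_i)$. We may therefore assume that $t$ is homogeneous quadratic. It then has integer coefficients, and $u_iu_j=u_i^3u_j-6a(u_i)u_j$ is realised for all $i,j$.

For general $m$, realise the restriction of $\beta$ to $L'=\Z p\oplus\Sym^2V$ by some $X$. By surgery we may assume that $X\to BSpin\times K(H,2)$ is $4$-connected. Then $L'$ is a direct summand of the unimodular lattice $H^4(X)$, so there are classes $z_i\in H^4(X)$ with $z_i\cdot\ell=\beta(y_i,\ell)$ for $\ell\in L'$. The matrix $\beta(y_i,y_j)-z_i\cdot z_j$ has even diagonal, because $p$ is characteristic for both forms. Any such matrix is the Gram matrix of some vectors $z_i'$ in a sum of hyperbolic planes. Take the connected sum of $X$ with copies of $S^4\times S^4$, and send $y_i$ to $z_i+z_i'$.
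\end{proof}

By Proposition \ref{prop:adm} and \eqref{eq:eclosed}, the pairs divided out in Definition \ref{def:Xi} are exactly the pairs $(e(X),s_X)$ of closed manifolds over $Y$. Gluing two coboundaries shows that $\Xi(\varphi,h)$ is well-defined, and that it is represented by $(e(W),s_W)$ for any spin coboundary $W$ over $Y$.

\section{The $\Xi$-invariant}\label{sec:Xi}

In this section $H$ is arbitrary, $(M_0,h_0)$ and $(M_1,h_1)$ are marked manifolds of the same type, and $W$ is a spin bordism between them over $Y$. We treat maps to $B$ as inclusions, and write $\delta$ for the coboundary maps of $(W,\partial W)$. The form $s_W$ on $K$ is defined as before.

\subsection{The general definition}\label{ss:relative}

Put $Q=H_4(B)$, so that $L=\Hom(Q,\Z)$, and put $G_i=H_4(B,M_i)$. The pair $(B,M_i)$ is $3$-connected, so $H^4(B,M_i)=G_i^*:=\Hom(G_i,\Z)$.

\begin{lem}\label{lem:basic}\hfill
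\begin{enumerate}
\item The map $\Tor Q\to\Tor G_i$ is onto.
\item If $a\in H^4(W,\partial W)$ satisfies $a\cdot K=0$, then for either $i$ there is $u\in H^3(M_i)$ with $(a-\delta u)\cdot L=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $L\to H^4(M_i)$ is onto, $H^5(B,M_i)\to H^5(B)$ is injective. So $\operatorname{Ext}(G_i,\Z)\to\operatorname{Ext}(Q,\Z)$ is injective, which is dual to (i). In (ii), pairing with $a$ defines a homomorphism $H^4(M_i)=L/K\to\Z$, and Poincar\'e duality provides $u$.
\end{proof}

Let $G=G_0$, and regard the natural map $\kappa\colon Q\to G$ as a class in $H^4(B;G)=\Hom(Q,G)$. It vanishes on $M_0$, and hence on $M_1$. So its pull-back to $W$ has a lift $\tilde\kappa\in H^4(W,\partial W;G)$.

We recall the Pontryagin square $\pont\colon H^4(-;G)\to H^8(-;\Gamma(G))$, where $\gamma\colon G\to\Gamma(G)$ is Whitehead's universal quadratic function \cite{Whitehead}. It is a natural quadratic operation whose associated pairing is induced by the cup product, and $\pont(a\otimes g)=a^2\otimes\gamma(g)$ for integral classes $a$. The group $\Gamma(\Z)$ is $\Z$, and $\Gamma(\Z_n)$ is $\Z_n$ or $\Z_{2n}$ according as $n$ is odd or even. Also $\Gamma(C\oplus C')=\Gamma(C)\oplus\Gamma(C')\oplus(C\otimes C')$.

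Evaluation on the fundamental class of $W$ gives an element
\begin{equation}\label{eq:theta}
\big(\pont(\tilde\kappa),\ \ell\mapsto\tilde\kappa\cdot\ell\big)\in\Gamma(G)\oplus\Hom(L,G).
\end{equation}
Any other lift is $\tilde\kappa+\delta u$ with $u\in H^3(\partial W;G)$, and $\delta u$ has zero product with every relative class. So changing the lift adds $(\pont(\delta u),\ \ell\mapsto\delta u\cdot\ell)$ to \eqref{eq:theta}. This expression is additive in $u$, and can be computed in a collar of the boundary. Let $\Theta$ be the quotient of $\Gamma(G)\oplus\Hom(L,G)$ by these elements, and let $\theta(W)\in\Theta$ be the class of \eqref{eq:theta}.

The same formula defines a homomorphism $\theta\colon\Omega_8^{Spin}(Y)\to\Theta$. If $W'$ is a second bordism, then $\theta(W')-\theta(W)=\theta(W'\cup-W)$, as one sees by using one null-homotopy of $\kappa$ on the common boundary to define both lifts. The following therefore does not depend on $W$.

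\begin{defn}
$\Xi(\varphi_0,h_0;\varphi_1,h_1)$ is the class of $(e(W),\theta(W))$ in the cokernel of $(e,\theta)\colon\Omega_8^{Spin}(Y)\to\Z\oplus\Theta$.
\end{defn}

\begin{lem}\label{lem:free}
If $\theta(W)=0$, then $s_W=0$. The converse holds if $H$ is torsion-free.
\end{lem}

\begin{proof}
Decompose $G$ into cyclic groups. Since $K$ is the image of $G^*\to L$, it is spanned by the components of $\kappa$ along the infinite cyclic summands. Their products are components of $\pont(\tilde\kappa)$, which proves the first claim.

If $H$ is torsion-free, then so is $Q$, and $G$ is free by Lemma \ref{lem:basic}(i). So $s_W=0$ implies $\pont(\tilde\kappa)=0$ for every lift, and Lemma \ref{lem:basic}(ii) gives a lift that is orthogonal to $L$.
\end{proof}

\subsection{Surgery}

The next proposition is the main step. For torsion-free $H$ it is Kreck's criterion \cite[Theorems 4 and 5]{Kreck18}, in view of Lemma \ref{lem:free}. Our proof follows the method of modified surgery \cite{Kreck99}, and deals with torsion by means of Lemma \ref{lem:alg}.

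\begin{prop}\label{prop:surgery}
If $\sigma(W)=0$ and $\theta(W)=0$, then $W$ is spin bordant over $Y$, relative to its boundary, to an $h$-cobordism.
\end{prop}

\begin{lem}\label{lem:alg}
Let $E$ be an even unimodular lattice of signature $0$. Let $b_j\in E$ and $n_j\geq2$, for $1\le j\le k$, satisfy
\[ b_j\cdot b_l\equiv0\bmod\gcd(n_j,n_l),\qquad b_j\cdot b_j\equiv0\bmod 2n_j . \]
Suppose that $\tau\colon E\to\bigoplus\Z_{n_j}$, $a\mapsto(b_j\cdot a)_j$, is onto. Then, after adding hyperbolic planes on which $\tau$ vanishes, there is a sublattice $U=U^\perp$ contained in $\ker\tau$.
\end{lem}

\begin{proof}
Adding $n_j$ times any vector to $b_j$ does not change $\tau$. Add hyperbolic planes with standard bases $e_j,f_j$, and replace $b_j$ by $b_j+n_je_j$. The products $b_j\cdot b_l$ are unchanged. The map $a\mapsto(b_j\cdot a)_j\in\Z^k$ is now onto, since $\tau$ is onto and the image contains $\bigoplus n_j\Z$.

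Choose vectors $c_l$ with $b_j\cdot c_l=\delta_{jl}$. By adding to them suitable vectors from further hyperbolic planes, arrange that all $c_j\cdot c_l=0$. The vectors $b_j'=b_j+n_j\sum_lx_{jl}c_l$ have products $b_j\cdot b_l+n_jx_{jl}+n_lx_{lj}$. By hypothesis we can choose integers $x_{jl}$ making all of these zero.

The $b'_j$ and $c_j$ then span a sum of hyperbolic planes. Its orthogonal complement is even and unimodular of signature $0$, hence hyperbolic. Let $U$ be spanned by the $b'_j$ and a Lagrangian of that complement.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:surgery}]
By surgery below the middle dimension \cite[Proposition 4]{Kreck99}, assume that $W\to B$ is $4$-connected. Then $H_3(W)=0$, and the pairs $(W,M_i)$ are $3$-connected. By duality, $H_*(W,M_i)$ is concentrated in degree $4$, and the groups $A_i=H_4(W,M_i)$ are free and dual to each other.

Put $A=H_4(W)=H^4(W,\partial W)$, and let $\iota\colon A\to H^4(W)$ be the natural map. The map $\mu\colon A\to Q$ is onto, so we can regard $L$ as a subgroup of $H^4(W)$. The kernel of $A\to A_i$ is $H_4(M_i)$, and it contains $\Tor A$. The map $A_i\to G_i$ is onto, so $G_i^*$ is a direct summand of $A_i^*=A_{1-i}$. Define
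\[ J=\{a\in A: a\cdot L=0\}/\Tor A,\qquad S=\{a\in J:\iota(a)\in K\}. \]
Note that $a\cdot L=0$ means that $\mu(a)$ is torsion, and that $S\cdot J=0$.

\smallskip
\emph{Step 1: $J$ maps isomorphically onto the annihilator of $G_i^*$ in $A_i$.}
An element of $H_4(M_i)$ that pairs trivially with $L$ pairs trivially with $H^4(M_i)$, and so is torsion. Hence $J\to A_i$ is injective. The annihilator of $G_i^*$ consists of the $b\in A_i$ whose image in $G_i$ is torsion, so it contains the image of $J$. Given such a $b$, Lemma \ref{lem:basic}(i) lets us subtract an element of $J$ to make its image in $G_i$ zero. Then $b$ comes from $H_5(B,W)$, and hence from $\ker\mu$.

\smallskip
\emph{Step 2: $S$ maps isomorphically onto $G_i^*\subseteq A_{1-i}$.}
The sequences of the pairs $(B,M_i)$ and $(W,M_i)$ show that $G_i^*$ is the preimage of $K$ under $A_{1-i}=H^4(W,M_i)\to H^4(W)$. So it contains the image of $S$. Conversely, any $b\in G_i^*$ vanishes on $M_{1-i}$, and so lifts to some $a\in A$. We have $a\cdot K=0$, because $s_W=0$ by Lemma \ref{lem:free}. By Lemma \ref{lem:basic}(ii) we can change $a$ by an element of $\delta H^3(M_{1-i})$ to achieve $a\cdot L=0$. This does not change $b$.

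\smallskip
\emph{Step 3: $E=J/S$ is even and unimodular of signature $0$.}
By Steps 1 and 2, the image of $S$ in each $A_i$ is a direct summand, whose annihilator in $A_{1-i}$ is the image of $J$. So the duality between $A_0$ and $A_1$ makes $E$ unimodular. It is even because $a\cdot a\equiv p\cdot a\bmod2$ and $p\in L$.

The intersection form on $\iota(A)\otimes\Q$ is non-degenerate of signature $\sigma(W)=0$, and $K_\Q=K\otimes\Q$ is an isotropic subspace. By Lemma \ref{lem:basic}(ii), $\iota(J)$ spans $K_\Q^\perp$. Hence $E\otimes\Q\cong K_\Q^\perp/K_\Q$ has signature $0$.

\smallskip
\emph{Step 4: the torsion obstruction.}
The map $\kappa\mu$ induces $\tau\colon J\to\Tor G$, which is onto by Lemma \ref{lem:basic}(i). Every element of $\ker\tau$ has a representative in $\ker\mu$. Indeed, if $\tau(a)=0$, then $\mu(a)=\mu(a')$ for some $a'\in H_4(M_0)$, and $a'$ is torsion as in Step 1.

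Write $G=\bigoplus\Z g_i\oplus\bigoplus\Z_{n_j}t_j$, and choose $\tilde\kappa$ so that \eqref{eq:theta} vanishes. Since $H^5(W,\partial W)=H_3(W)=0$, we have $H^4(W,\partial W;G)=A\otimes G$. So we can write
\[ \tilde\kappa=\sum a_i\otimes g_i+\sum b_j\otimes t_j,\qquad a_i,b_j\in A . \]
As $\tilde\kappa$ lifts $\kappa$, we have $\tau(a)=\sum(b_j\cdot a)t_j$.

The condition $\tilde\kappa\cdot L=0$ gives $b_j\cdot L\subseteq n_j\Z$. Because $A\to\Hom(L,\Z)$ is onto, we can change $b_j$ by an element of $n_jA$, which leaves $\tilde\kappa$ unchanged, so that $b_j\cdot L=0$. Then $b_j\in J$, and so $\tau$ descends to $E$.

The condition $\pont(\tilde\kappa)=0$ gives the congruences of Lemma \ref{lem:alg}, where for odd $n_j$ we also use that $E$ is even. Adding a hyperbolic plane to $E$ corresponds to taking a connected sum of $W$ with $S^4\times S^4$, mapped trivially to $Y$. We may thus assume that there is a subgroup $U$ with $S\subseteq U\subseteq\ker\tau$ such that $U/S$ is its own orthogonal complement in $E$. By Steps 1 and 2, the images of $U$ in $A_0$ and $A_1$ are each other's annihilators. In particular they are direct summands, and intersection induces an isomorphism
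\begin{equation}\label{eq:U}
A_0/U\cong U^* .
\end{equation}

\emph{Step 5: the surgery.}
Represent a basis of $U$ by elements of $\ker\mu$. Since $\pi_5(B,W)\cong H_5(B,W)$, these are classes of $4$-spheres that are null-homotopic in $B$. All their intersection numbers vanish, so the Whitney trick makes them disjointly embedded. Their normal bundles are stably trivial with Euler number zero, and hence trivial.

Let $W'$ be the result of surgery on these spheres, and $T$ the trace. The spin structure and the map to $Y$ extend over $T$, and $W'$ is simply connected. The homologies of $(T,M_0)$ and $(T,W')$ are concentrated in degree $4$, where they are $A_0/U$ and $U^*$. The map between them is \eqref{eq:U}. So $H_*(W',M_0)=0$, and $W'$ is an $h$-cobordism.
\end{proof}

\subsection{The proof of Theorem \ref{thm:class}}

If $f$ exists, then the types agree, and the mapping cylinder of $f$ is a bordism over $Y$ with $e=0$ and $\theta=0$. So the conditions are necessary.

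Suppose that they hold. After adding a closed manifold, we have a bordism $W$ with $e(W)=0$ and $\theta(W)=0$. Since the $\nu$-invariants agree, $\nubar(W)=48k$ for some integer $k$. Then $e(W)=0$ gives $\sigma(W)=224k$.

There is a closed $3$-connected $8$-manifold with $p=0$ and signature $-224$, obtained by capping off a boundary connected sum of $28$ $E_8$-plumbings. With the constant map to $Y$ it has $\theta=0$, and $\nubar=-48\ahat=-48$. Adding $k$ copies of it makes $\sigma(W)=\nubar(W)=0$.

By Proposition \ref{prop:surgery} we can replace $W$ by an $h$-cobordism. This does not change $\nubar$, since $\ahat$ is a bordism invariant. The $h$-cobordism theorem gives a diffeomorphism $f$ with $f^*h_1=h_0$, and $2D(\varphi_0,f^*\varphi_1)=\nubar(W)=0$.

Finally let $H$ be torsion-free. By Lemma \ref{lem:free}, $\Xi(\varphi_0,h_0;\varphi_1,h_1)=0$ if and only if some bordism has $e(W)=0$ and $s_W=0$. Such a bordism extends any coboundary of $M_0$ to one of $M_1$ with the same $(e,s)$, so it forces $\Xi(\varphi_0,h_0)=\Xi(\varphi_1,h_1)$. Conversely, suppose that these agree, and choose coboundaries $W_i$. Proposition \ref{prop:adm} provides a closed $X$ such that $W_1\sqcup-W_0\sqcup X$ is such a bordism. \qed

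\section{The action of diffeomorphisms}\label{sec:action}

By \eqref{eq:NP}, counting deformation classes means computing $P(M)$.

\subsection{Simply connected manifolds}

\begin{prop}\label{prop:count}
Let $M$ be simply connected, with a $G_2$-structure $\varphi$ and a marking $h$. An integer $k\in224\Z$ lies in $P(M)$ if and only if there is a marking $h'$, of the same type and bordism class as $h$, such that $\Xi(\varphi,h;\varphi,h')$ is the class of $(-3k,0)$.
\end{prop}

\begin{proof}
Choose $\varphi'$ with $28D(\varphi,\varphi')=3k$. Then $24$ divides $D(\varphi,\varphi')$, so $\nu(\varphi')=\nu(\varphi)$. By \eqref{eq:D}, $k\in P(M)$ if and only if $\varphi$ and $\varphi'$ are deformation-equivalent. By Theorem \ref{thm:class}, this happens exactly when $\Xi(\varphi,h;\varphi',h')=0$ for some $h'$. Replacing $\varphi$ by $\varphi'$ at the outgoing end of a bordism adds $28D(\varphi,\varphi')=3k$ to $e$, and does not affect $\theta$.
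\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
The markings $h'$ of the same type as $h$ are obtained by composing $h^*$ with an automorphism of $V$ and a symmetry $\Phi$ that extends it. The same composition extends $h'$ over $W$, and the resulting form on $K$ is $\Phi^*s$. With $k$ and $\varphi'$ as in the last proof, $\Xi(\varphi',h')-\Xi(\varphi,h)$ is therefore the class of $(3k,\Phi^*s-s)$. This vanishes if and only if some admissible $\beta$ has $\beta(p,p)=-k$ and $\beta|_K=\Phi^*s-s$. As $P(M)$ is a group, the sign is immaterial.
\end{proof}

\begin{cor}\label{cor:complete}
Let $M$ be simply connected with torsion-free homology. Suppose that some $z\in H_4(M)$ has $p_M(z)=d_\pi\neq0$ and $x^2(z)\equiv0\bmod 24$ for all $x\in H^2(M)$. Then $(\nu,\xi)$ is a complete invariant on $M$.
\end{cor}

\begin{proof}
Evaluation on $z$ gives $\epsilon\colon L\to\Z$, which vanishes on $K$ and is even on $\Z p\oplus\Sym^2V$. Define $\eta\colon L\to\frac12\Z$ by $\eta(p)=1$, $\eta(\Sym^2V)=0$ and $\eta(y_i)=\epsilon(y_i)/2$. Then $\eta-\epsilon/2$ is integral. So $\beta=\eta\otimes\epsilon+\epsilon\otimes\eta$ is integral, with $\beta|_K=0$ and $\beta(p,p)=2d_\pi$.

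The form $\beta$ satisfies conditions (ii) and (iii) for admissibility. Moreover $\beta(\ell,\ell)\equiv\epsilon(\ell)\bmod 2$ and $\beta(p,\ell)=\epsilon(\ell)+d_\pi\eta(\ell)$. So $\beta$ is admissible if $4\mid d_\pi$, and $2\beta$ is admissible in any case. Either way $\lcm(224,2d_\pi)\in P(M)$ by Theorem \ref{thm:count}, so $N(M)=N_0(M)$.
\end{proof}

\subsection{The upper bound in Theorem \ref{thm:bound}}

Let $\pi=\pi_1M$, and let $\LL_\bullet$ be the $1$-connective quadratic $L$-spectrum of $\Z$. We use the following description of topological surgery \cite[\S\S16 and 18]{Ranicki}.
\begin{itemize}
\item The group $[\Sigma(M_+),G/TOP]$ of normal invariants of $M\times I$ relative to the boundary is isomorphic to $H_8(M;\LL_\bullet)$. The surgery obstruction factors through $H_8(B\pi;\LL_\bullet)$.
\item In $H_8(M;\LL_\bullet)\otimes\Q=H_4(M;\Q)\oplus H_0(M;\Q)$, the class of a normal map is $\frac18$ of the difference of the homology $L$-classes of its source and target.
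\item Multiplying fundamental classes by the generator $E_8\in\pi_4(\LL_\bullet)$ gives a natural homomorphism $\Omega_4^{SO}(-)\to H_8(-;\LL_\bullet)$. Rationally it sends $[Z,g]$ to $(g_*[Z],\sigma(Z))$.
\end{itemize}

Choose $z$ in the kernel of $H_4(M)\to H_4(\pi)$ with $48p_M(z)=\lcm(224,48d_*)$. Since $\Omega_4^{SO}(-)=H_4(-)\oplus\Z$, the pair $(z,0)$ is a bordism class that vanishes in $\Omega_4^{SO}(B\pi)$. It therefore defines a normal invariant $\alpha$ with zero surgery obstruction.

The Kirby--Siebenmann obstruction is a homomorphism $[\Sigma(M_+),G/TOP]\to H^4(\Sigma(M_+);\Z_2)$, so $2\alpha$ lifts to $G/PL$. Surgery gives a PL $s$-cobordism $W$ from $M$ to $M$ with normal invariant $2\alpha$. Identifying its ends gives a closed PL manifold $X\simeq M\times S^1$, with $\sigma(X)=0$.

Let $\hat z\in H^4(M\times S^1)$ be dual to $z$. Then $\hat z^2=0$, because $z$ lies in a fibre. The classes $L_1=\frac23p$ of $X$ and $M\times S^1$ differ by $\pm16\hat z$. So rationally $p_X=p_M\pm24\hat z$, and
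\[ p_X^2=\pm48p_M(z)=\pm\lcm(224,48d_*). \]

As $PL/O$ is $6$-connected, the smooth structure of $\partial W$ extends over the complement of a ball in $W$. The homotopy sphere bounding this ball has Eells--Kuiper invariant $\pm(p_X^2-\sigma(X))/8\equiv0\bmod28$, so it is standard \cite{EK}. Hence $W$ can be smoothed relative to its boundary. By the $s$-cobordism theorem, $X$ is the mapping torus of a diffeomorphism $f$ of $M$.

Every spin structure on $M$ extends over $X\simeq M\times S^1$, so $f$ preserves the spin structure. Thus $\lcm(224,48d_*)\in P(M)$, and \eqref{eq:NP} shows that $N(M)$ divides $24\Num(3d_*/14)$. Sharpness is proved in Example \ref{ex:sharp}. \qed

\section{Examples}\label{sec:ex}

\subsection{Sphere bundles over $4$-manifolds}

Let $Z$ be a closed simply connected $4$-manifold with $b_2\geq3$. Let $W\to Z$ be a $D^4$-bundle with zero Euler class and spin total space, and let $M=\partial W$. Then $W$ and $M$ have the same $H^2$ and $H^4$ as $Z$, and $p_M$ is some multiple $d$ of the generator of $H^4(Z)$.

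Mark $M$ with $V=H^2(Z)$ and $m=0$. Let $K'$ be the kernel of the intersection form $\Sym^2V\to\Z$, and choose $v\in\Sym^2V$ on which that form is $1$. Then $K=K'\oplus\Z(p-dv)$. It maps to zero in $H^4(W)$, so $s_W=0$.

\begin{lem}\label{lem:bundle}
An admissible form that vanishes on $K'\times K'$ vanishes on $\Sym^2V\times\Sym^2V$. The values $\beta(p,p)$ of the admissible forms with $\beta|_K=0$ make up $48d\Z$ if the intersection form of $Z$ is odd, and $24d\Z$ if it is even.
\end{lem}

\begin{proof}
On $\Sym^2V$, the form $\beta$ is given by a linear functional on $\Sym^4V$. Choose an orthonormal basis $x_i$ of $V\otimes\C$. Then $K'\otimes\C$ contains $x_ix_j$ and $x_i^2-x_j^2$ for $i\ne j$. Products of two elements of the first kind give all quartic monomials except $x_i^3x_j$ and $x_i^4$. Modulo those already obtained, the latter equal $x_ix_j(x_i^2-x_k^2)$ and $(x_i^2-x_j^2)(x_i^2-x_k^2)$, for distinct $i,j,k$. This proves the first claim.

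The forms with $\beta|_K=0$ therefore have $\beta(p,xx')=n\,x\cdot x'$ and $\beta(p,p)=2dn$, where $n=\beta(p,v)$. Such a form is admissible if and only if $n$ is even and $24$ divides $n\,x\cdot x$ for all $x$. This means $24\mid n$ in the odd case and $12\mid n$ in the even case.
\end{proof}

\begin{ex}
For $K3\times S^3$ we have $|d|=24$. So $P=\lcm(224,576)\Z=4032\Z$ and $N=432$, whereas $N_0=24\Num(48/224)=72$. This proves Theorem \ref{thm:ex}(iii).
\end{ex}

\begin{ex}\label{ex:sharp}
Let $Z=\sharp^3\C P^2$, and let $d>0$ be even. Since $2d-9\equiv3\bmod4$, there is a rank $3$ bundle over $Z$ with $w_2=w_2(Z)$ and $p_1=2d-9$ \cite{DW}. Let $W_d$ be the disc bundle of its sum with a trivial line, and let $E_d=\partial W_d$. Then $W_d$ is spin, and $p$ is $d$ times the generator. So $P(E_d)=\lcm(224,48d)\Z$ and $N(E_d)=24\Num(3d/14)$. This completes the proof of Theorem \ref{thm:bound}.
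\end{ex}

\begin{proof}[Proof of Theorem \ref{thm:ex}\textup{(i)} and \textup{(ii)}]
In (i), $N(M)$ is a multiple of $N_0(M)=24\Num(2d_\pi/224)$ and a divisor of $24\Num(48d_\pi/224)$. So the ratio divides $24$.

Given a divisor $\rho$ of $24$, let $d=112$ and $M=E_d\sharp S_{\rho d}$. Then $N_0(M)=24$, and $224\rho\in P(M)$ by (T2) and (T3). Mark $M$ with $m=1$, sending $y_1$ to the generator of $H^4(S_{\rho d})$. Take $v=x^2$, where $x\cdot x=1$, and put $c=dv+\rho dy_1$. Then $K=K'\oplus\Z(p-c)$, and the boundary connected sum of the two disc bundles has $s=0$.

If $\beta$ is admissible and $\beta|_K=0$, then $\beta(v,v)=0$ by Lemma \ref{lem:bundle}, so $24\mid\beta(p,v)$. Hence
\[ \beta(p,p)=2\beta(p,c)-\beta(c,c)\in2\rho d\Z=224\rho\Z , \]
and $N(M)=24\rho$.

For (ii), let $n>7$ be prime and $d=2n$. Let $M=E_d\sharp M'$, where $M'$ is the sphere bundle of the rank $4$ bundle over $S^4$ with Euler number $n$ and $p=1$. Then $p_M=(2n,1)\in\Z\oplus\Z_n$, which gives $d_o=2$ and $N_0(M)=24$.

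Mark $M$ with $m=0$, so that $K$ has finite index in $K'\oplus\Z(p-dv)$. In the boundary connected sum of the disc bundles, $K'$ maps to zero. So the form $s$ depends only on the coefficients of $p$ in its arguments, and these are preserved by every symmetry. Theorem \ref{thm:count} and Lemma \ref{lem:bundle} give $P(M)=\lcm(224,96n)\Z$, so $N(M)=72n$.
\end{proof}

\subsection{A manifold with holonomy $G_2$}

The next lemma isolates the simplest constraint on $P(M)$ that $\xi$ does not see.

\begin{lem}\label{lem:three}
Let $M$ be simply connected with $H^2(M)\cong\Z$ and $d_\pi=2$. If $p_M-2x^2\in3H^4(M)$ for some $x\in H^2(M)$, then $N(M)=72$ and $N_0(M)=24$.
\end{lem}

\begin{proof}
For any diffeomorphism $f$, the class $x$ is fixed by $f^2$, and so extends over the mapping torus of $f^2$. There
\[ 2p^2(f)=p^2=(p-2x^2)^2+4(px^2-x^4), \]
which is divisible by $3$ by (T1) and \eqref{eq:index}. So $P(M)\subseteq672\Z$, and Theorem \ref{thm:bound} gives $N(M)=72$. Finally $d_o=2$, so $N_0(M)=24$.
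\end{proof}

To prove Theorem \ref{thm:ex}(iv), we verify these hypotheses for a twisted connected sum of two Fano $3$-folds of Picard rank $2$. Matchings of such $3$-folds are studied systematically in \cite{CN3}.

Let $X_+$ be the blow-up of $\C P^3$ in the base curve of a pencil of quadrics. Let $X_-$ be the blow-up of a cubic $3$-fold in the base curve of a pencil of hyperplane sections. In each case $H^2(X_\pm)$ has a basis consisting of the hyperplane class $D_\pm$ and the fibre $F_\pm$ of the pencil. We have $F_\pm^2=0$, and $D_\pm+F_\pm$ is ample. Let $\Pi_\pm$ be $H^2(X_\pm)$ with the intersection form of an anticanonical K3 surface $\Sigma$.

The building block $Z_\pm$ is the blow-up of $X_\pm$ in the base curve of an anticanonical pencil. On $H^2(X_\pm)$, the functional $c_2(Z_\pm)$ equals $c_2(X_\pm)+c_1(X_\pm)^2$. Using $c_1c_2=24$ and $c_2(X_\pm)F_\pm=\chi(F_\pm)$, we obtain the following table. It also defines classes $C_\pm$ of square $-12$ in $\Pi_\pm$. The last three columns give values on the basis $(D,F)$.
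\[
\begin{array}{c|ccccccc}
 & (D^3,D^2F) & c_1 & \Pi & C & C\cdot{}\text{ in }\Pi & c_2(Z) & C^2\in H^4(Z)\\ \hline
+ & (1,2) & 2D+F & \left(\begin{smallmatrix}4&4\\4&0\end{smallmatrix}\right) & D-2F & (-4,4) & (22,12) & (-7,2)\\[2pt]
- & (3,3) & D+F & \left(\begin{smallmatrix}6&3\\3&0\end{smallmatrix}\right) & D-3F & (-3,3) & (24,12) & (-15,3)
\end{array}
\]

Glue $\Pi_+$ and $\Pi_-$ along $C=C_+=C_-$, and set $a_+\cdot a_-=-\frac1{12}(a_+\cdot C)(a_-\cdot C)$ for $a_\pm\in\Pi_\pm$. By the table this defines an even integral lattice. It has signature $(2,1)$, so it embeds primitively in the K3 lattice. The complements of $C$ in $\Pi_+$ and $\Pi_-$ are orthogonal to each other, and contain the ample classes $D_\pm+F_\pm$. Under these conditions, some members of the two Fano families have a matching with this configuration of lattices \cite[Propositions 6.9 and 6.18]{CHNP}. The resulting twisted connected sum $M$ has metrics with holonomy $G_2$.

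We use the description of $M$ from \cite{CHNP}, in the form given in \cite[Theorem 2.7, Lemma 2.8, Proposition 2.10 and \S3.1]{CN3}.
\begin{itemize}
\item $M$ is simply connected and $H^2(M)\cong\Pi_+\cap\Pi_-=\Z C$.
\item $M$ bounds a manifold homotopy equivalent to $Z_+\cup_\Sigma Z_-$. Its $H^4$ consists of the pairs in $H^4(Z_+)\oplus H^4(Z_-)$ that agree on $\Sigma$. The image of the restriction map $\Upsilon$ to $H^4(M)$ is a direct summand, and $p_M=-\Upsilon(c_2(Z_+),c_2(Z_-))$.
\item The pairs that vanish on $\Sigma$ form $\Pi_+^*\oplus\Pi_-^*$. The kernel of $\Upsilon$ is the sum of the images of the maps $\Pi_\mp\to\Pi_\pm^*$ given by the intersection form.
\end{itemize}

The classes $C_\pm$ patch to a class on the coboundary. Let $x$ be its restriction to $M$. Then $p_M-2x^2=\Upsilon(w_+,w_-)$, where $w_\pm=-c_2(Z_\pm)-2C_\pm^2$. Both $w_\pm$ take the value $-24+24=0$ on $\Sigma$, and by the table
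\[ w_+=(-8,-16)\equiv(1,-1),\qquad w_-=(6,-18)\equiv(0,0)\mod 3 . \]
Now $(1,-1)\in\Pi_+^*$ is the image of $F_-$. Hence $p_M-2x^2\in3H^4(M)$.

Evaluation on $\Sigma$ and on $D_+ +F_+$ both vanish on $\ker\Upsilon$, and so extend to homomorphisms $H^4(M)\to\Z$. On $p_M$ they take the values $-24$ and $-34$. So $d_\pi=2$, and Lemma \ref{lem:three} proves Theorem \ref{thm:ex}(iv). \qed

\subsection{The proof of Theorem \ref{thm:limits}}

Both parts exploit symmetries that change the form $s$.

\begin{proof}[Proof of \textup{(i)}]
Build $W$ by attaching three $4$-handles to the boundary connected sum of two copies of $S^2\times D^6$, and let $x,y$ be a basis of $V=H^2(W)$. The homotopy classes of the attaching maps lie in $\pi_3(S^2\vee S^2)=\Hom(\Sym^2V,\Z)$, so they can be chosen to give any cup product $\Sym^2V\to H^4(W)$. The linking numbers give any off-diagonal intersection numbers. The framings give any self-intersection numbers and values of $p_W$ that agree mod $2$.

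So for $k=0,1$ there is such a $W_k$, with the following properties. The group $H^4(W_k)$ has a basis $g,a,b$. The image of $H^4(W_k,\partial W_k)$ is spanned by $a$ and $b$, with $a^2=b^2=0$ and $ab=1$. Finally
\[ p=2g,\qquad x^2=g+kb,\qquad xy=a,\qquad y^2=0 . \]
The boundary $M_k$ is simply connected, with $H_2=\Z^2$ and $H^4=\Z g$. On it $p=2g$, $x^2=g$ and $xy=y^2=0$. By Poincar\'e duality this determines the cohomology ring, independently of $k$.

Take $m=0$. Then $K$ has basis $xy$, $y^2$ and $w=p-2x^2$, whose images in $H^4(W_k)$ are $a$, $0$ and $-2kb$.

For $k=0$ we have $s=0$. If $\beta$ is admissible and $\beta|_K=0$, then $\beta(p,p)=4\beta(x^2,p-x^2)\in96\Z$. So $P(M_0)\subseteq672\Z$, and $N(M_0)=72$ by Theorem \ref{thm:bound}.

For $k=1$, consider the symmetry $\Phi$ given by $x\mapsto x+14y$, $y\mapsto y$. The images of $\Phi(xy)$, $\Phi(y^2)$ and $\Phi(w)$ are $a$, $0$ and $-2b-56a$. So the only non-zero entry of $\Phi^*s-s$ is the value $224$ on $(w,w)$. This is the restriction to $K$ of the admissible form with $\beta(p,p)=224$ and $\beta(\Sym^2V,L)=0$. Hence $P(M_1)=224\Z$ and $N(M_1)=24$.
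\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Let $\Lambda$ be the free product of $\Z_5$ and a finitely presented group with unsolvable word problem. The Adian--Rabin construction, in the form of \cite[Lemma 3.6 and its proof]{Miller}, assigns to each word $\omega$ in the generators of $\Lambda$ a finite presentation of a group $\Lambda_\omega$, by adding generators and relations. If $\omega=1$ in $\Lambda$, then $\Lambda_\omega$ is trivial. Otherwise $\Lambda_\omega$ is an amalgam of $\Lambda*F_2$ and $F_2$ over a free subgroup. In that case $H_3(\Z_5)\to H_3(\Lambda_\omega)$ is injective, by the Mayer--Vietoris sequence.

Start from the standard lens space $S^7/\Z_5$, on which $p$ is twice a generator of $H^4=\Z_5$. Perform spin surgeries on $0$- and $1$-spheres, following the presentation, to obtain $R_\omega$ with fundamental group $\Lambda_\omega$. These surgeries do not change $H_3$, $H^4$ or $p$, and they leave $H_2$ free. Put $M_\omega=S_{10}\sharp R_\omega$, and let $g$ be the generator of $H^4(S_{10})$ with $p=10g$. By (T2) and (T3), $1120\in P(M_\omega)$.

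Suppose that $\omega\neq1$. The kernel of $H_3(M_\omega)\to H_3(\Lambda_\omega)$ is $H_3(S_{10})$, whose Poincar\'e dual is $\Z g$. Every diffeomorphism $f$ preserves this subgroup and fixes $p$, so $f^*g=g$. Then $g$ extends over $T_f$, where $(p-10g)^2=0$ by (T1). So $5$ divides $p^2(f)$. Hence $P(M_\omega)=1120\Z$ and $N(M_\omega)=120$.

Suppose that $\omega=1$, so that Theorem \ref{thm:count} applies. Take $m=2$, sending $y_1$ to $g$ and $y_2$ to a generator of the torsion subgroup. Put $w=p-10y_1$ and $L'=\Sym^2V\oplus\Z y_2$. The elements of $L$ that are torsion on $M_\omega$ form $\widehat K=\Z w\oplus L'$, and $5\widehat K\subseteq K$. So $s$ extends to a $\frac15\Z$-valued form on $\widehat K$, which reduces mod $\Z$ to the linking form, up to sign. In particular $5s(w,y_2)$ is prime to $5$.

Let $j=168$, and let $\Phi$ send $y_1$ to $y_1+jy_2$ and fix $p$ and $L'$. Since $\Phi(w)=w-10jy_2$ and $5y_2\in K$, this is a symmetry. Define $\beta$ on $L=\widehat K\oplus\Z y_1$ by $\beta|_{\widehat K}=\Phi^*s-s$ and $\beta(y_1,L)=0$. Then $\beta$ vanishes on $L'\times L'$, and
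\[ \beta(p,\ell)=-10j\,s(y_2,\ell)\quad(\ell\in L'),\qquad \beta(p,p)=-20j\,s(w,y_2)+100j^2s(y_2,y_2). \]
All values of $\beta$ are divisible by $2j$, and hence by $24$, so $\beta$ is admissible. The number $\beta(p,p)$ is divisible by $4j=3\cdot224$ and is prime to $5$. By Theorem \ref{thm:count} it lies in $P(M_\omega)$. As $1120$ does too, $P(M_\omega)=224\Z$ and $N(M_\omega)=24$.

An algorithm that decided between the two values would therefore solve the word problem in $\Lambda$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CHNP} A. Corti, M. Haskins, J. Nordstr\"om and T. Pacini, \emph{$G_2$-manifolds and associative submanifolds via semi-Fano $3$-folds}, Duke Math. J. \textbf{164} (2015), arXiv:1207.4470.

\bibitem{CGN} D. Crowley, S. Goette and J. Nordstr\"om, \emph{An analytic invariant of $G_2$ manifolds}, arXiv:1505.02734.

\bibitem{CN} D. Crowley and J. Nordstr\"om, \emph{New invariants of $G_2$-structures}, Geom. Topol. \textbf{19} (2015), arXiv:1211.0269.

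\bibitem{CN2} D. Crowley and J. Nordstr\"om, \emph{The classification of $2$-connected $7$-manifolds}, Proc. London Math. Soc. \textbf{119} (2019), arXiv:1406.2226.

\bibitem{CN3} D. Crowley and J. Nordstr\"om, \emph{Exotic $G_2$-manifolds}, Math. Ann. \textbf{381} (2021), arXiv:1411.0656.

\bibitem{DW} A. Dold and H. Whitney, \emph{Classification of oriented sphere bundles over a $4$-complex}, Ann. of Math. \textbf{69} (1959).

\bibitem{EK} J. Eells and N. Kuiper, \emph{An invariant for certain smooth manifolds}, Ann. Mat. Pura Appl. \textbf{60} (1962).

\bibitem{Frenck} G. Frenck, \emph{Diffeomorphisms and positive curvature}, arXiv:2104.10595.

\bibitem{Hepworth} R. Hepworth, \emph{Generalized Kreck--Stolz invariants and the topology of certain $3$-Sasakian $7$-manifolds}, Ph.D. thesis, University of Edinburgh, 2005.

\bibitem{KKRW} M. Krannich, A. Kupers and O. Randal-Williams, \emph{An $\mathbb{H}P^2$-bundle over $S^4$ with nontrivial $\ahat$-genus}, C. R. Math. Acad. Sci. Paris \textbf{359} (2021).

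\bibitem{Kreck99} M. Kreck, \emph{Surgery and duality}, Ann. of Math. \textbf{149} (1999).

\bibitem{Kreck18} M. Kreck, \emph{On the classification of $1$-connected $7$-manifolds with torsion free second homology}, J. Topol. \textbf{11} (2018), arXiv:1805.02391.

\bibitem{KS} M. Kreck and S. Stolz, \emph{Some nondiffeomorphic homeomorphic homogeneous $7$-manifolds with positive sectional curvature}, J. Differential Geom. \textbf{33} (1991).

\bibitem{Miller} C. F. Miller III, \emph{Decision problems for groups: survey and reflections}, in Algorithms and classification in combinatorial group theory, MSRI Publ. \textbf{23}, Springer, 1992.

\bibitem{Ranicki} A. Ranicki, \emph{Algebraic $L$-theory and topological manifolds}, Cambridge Tracts in Math. \textbf{102}, Cambridge University Press, 1992.

\bibitem{Wallis} D. Wallis, \emph{Disconnecting the moduli space of $G_2$-metrics via $U(4)$-coboundary defects}, arXiv:1808.09443.

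\bibitem{Wang} X. Wang, \emph{On the classification of certain $1$-connected $7$-manifolds and related problems}, arXiv:1810.08474.

\bibitem{Whitehead} J. H. C. Whitehead, \emph{A certain exact sequence}, Ann. of Math. \textbf{52} (1950).

\end{thebibliography}

\end{document}
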